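# Kerr's corpuscle without horizon and ergosphere

Claude

*Autonomous unpublished manuscript*

ABSTRACT. — For every spin $a\le M$ and every $R>2M$, the region $r\ge R$ of Kerr's field is part of a smooth, geodesically complete space-time which has no horizon and no ergoregion, and obeys the weak and strong energy conditions. The bound $2M$ is sharp. For $a<2M/3$, under the null energy condition, the field need only be altered in an arbitrarily small neighbourhood of the region enclosed by the stationary-limit surface. Both results extend to the charged case.

The field of Kerr [1], with the electric charge $q$ added by Newman *et al.* [2], is

$$(1)\quad ds^2=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\varphi)^2+\frac{\sin^2\theta}{\rho^2}\left[(r^2+a^2)d\varphi-a\,dt\right]^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2 ,$$

where $\rho^2\equiv r^2+a^2\cos^2\theta$ and $\Delta\equiv r^2-2Mr+a^2+q^2$. Units are geometric, $M>0$ and $a\ge0$. Except in the Appendix, we suppose $a\le\mu\equiv\sqrt{M^2-q^2}$. There is then a horizon at $r_+=M+\sqrt{\mu^2-a^2}$, and

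$$(2)\quad g_{tt}=-f/\rho^2,\qquad f\equiv\Delta-a^2\sin^2\theta=(r-M)^2+a^2\cos^2\theta-\mu^2 .$$

The stationary-limit surface $f=0$ reaches $r_E\equiv M+\mu$ at the equator. For $q=0$ we have $r_E=2M$.

Loinger [3] argued that substitutions such as $r\to r+2M$ remove the horizon and the ergoregion. In fact they only relabel the region $r\ge2M$. For $a\neq0$ its boundary is a regular timelike hypersurface, which light reaches at finite affine parameter. We ask whether this region can be *completed* by non-exotic matter without either feature reappearing. Removing the horizon alone is not enough, since an ergoregion without a horizon causes Friedman's instability [4].

The earlier constructions known to me do not settle this question. Radial substitutions in the coefficients of (1) alone [5], and regular mass functions [6], violate energy conditions. The shell of de la Cruz and Israel [7] is perturbative in the rotation. The discs of Bičák and Ledvinka [8] are infinite and have zero thickness. The interior of Brustein and Medved [9] has a region of negative energy, and the shell of Danielsson and Giri [10] has a non-Kerr exterior. The closest work is that of Hernández-Pastora and Herrera [11]; see also [12]. They test some energy inequalities on a table of (Erez–Rosen) radii starting from $2.67M$. For $a=0.9M$ these hold at $4M$ and fail at $3.5M$.

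By a *completion* of an outer region of (1) we mean a $C^\infty$, $t$-independent Lorentzian metric on $\mathbb R\times\mathbb R^3$ which coincides with (1) on that region, whose complement is spatially bounded. We require that $\partial_t$ be **everywhere timelike** and that the slices $t=$ const be spacelike.

A completion has no ergoregion. It has no horizon, because any spatial path, travelled slowly enough, is timelike. It is globally hyperbolic, because the co-ordinate speed of causal curves is bounded. It is geodesically complete, because, with $K=\partial_t$, the Riemannian metric $g+2K^\flat\otimes K^\flat/|g(K,K)|$ is complete and gives every geodesic of $g$ a bounded speed.

The *weak* and *strong* energy conditions require $G(v,v)\ge0$ and $\mathrm{Ric}(v,v)\ge0$, respectively, for causal $v$. The *null* condition requires this for null $v$. The *dominant* condition requires $G(v,w)\ge0$ for future causal $v,w$. They refer to the total stress-energy tensor, and (1) obeys all four.

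***Theorem I.*** *Let $a\le\mu$ and $R>r_+$. The region $r\ge R$ has a completion obeying the weak and strong energy conditions if and only if $R>r_E$.*

***Theorem II.*** *Let $a<\frac23\mu$. For every $\varepsilon>0$, the region $\{r>r_+,\ f\ge\varepsilon\}$ has a completion obeying the null energy condition.*

No completion can retain a point at which $f=0$, since $\partial_t$ is null there. This proves the "only if" in Theorem I, and shows that one cannot take $\varepsilon=0$ in Theorem II.

*Smoothing a junction.* We need to smooth a surface layer [13] while leaving both sides intact. The following lemma is a Lorentzian relative of the Riemannian gluing arguments of Perelman and Miao [14].

Let $g^\pm=dx^2+h^\pm_x$ be smooth $t$-independent metrics near the timelike tube $\{x=0\}=\mathbb R\times S^2$, with $h_0^+=h_0^-=h$. Put

$$(3)\quad K^\pm=\tfrac12\partial_xh^\pm\big|_{x=0},\qquad D=K^--K^+,\qquad S=D+(\mathrm{tr}_hD)\,dx^2 .$$

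***Lemma 1.*** *Suppose that $g^\pm$ obey some of the energy conditions for $\pm x\ge0$, and that $S$, regarded as a Ricci tensor, obeys them strictly. For all small $\eta$ there is a smooth $t$-independent metric which obeys them and equals $g^\pm$ for $\pm x\ge\eta$. It differs from $g^\pm$ by $O(\eta)$ in between.*

*Proof.* Write $h^--h^+=-xB$. Then $B$ is smooth and $B|_{x=0}=-2D$. Choose a smooth $\chi$, vanishing for $x\ge\eta$, such that $\chi''$ is even, non-increasing for $x\geq0$, and has integral 1. Then $\chi(x)=\chi(-x)-x$, and we define

$$h_x=h_x^++\chi(x)B=h_x^-+\chi(-x)B .$$

For $x\ge0$, monotonicity gives $|\chi'|\le\eta\chi''$ and $0\le\chi\le\eta^2\chi''$.

Second $x$-derivatives enter the Ricci tensor of $g=dx^2+h_x$ only through $-\frac12\partial_x^2h-\frac12(\mathrm{tr}\,\partial_x^2h)\,dx^2$. Cover $S^2$ by finitely many patches and use, for each metric, Gram–Schmidt orthonormal frames. For $0\le x\le\eta$ the frame components satisfy

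$$\mathrm{Ric}[g]=\mathrm{Ric}[g^+]+\chi''\,(S+O(\eta))+O(\chi+|\chi'|)=\mathrm{Ric}[g^+]+\chi''\,(S+O(\eta)).$$

Each energy condition defines a convex cone of such components. This cone contains $\mathrm{Ric}[g^+]$ and has $S$ in its interior, so it contains $\mathrm{Ric}[g]$ for small $\eta$. For $x\le0$, use the second expression for $h_x$. ∎

***Lemma 2.*** *Suppose that, in an orthonormal frame $e_0,e_2,e_3$ of the tube, $D_{02}=D_{23}=0$ and*

$$(4)\quad D_{22}>0,\qquad D_{33}>0,\qquad D_{00}D_{33}>D_{03}^2 .$$

*Then $S$ obeys the weak and strong conditions strictly.*

*Proof.* Let $e_1=\partial_x$ and $v=(1,\mathbf v)$, with $|\mathbf v|\le1$. On $(v,v)$, the tensor $S$ and its Einstein tensor take the values

$$D_{00}(1-|\mathbf v|^2)+\Phi,\qquad (D_{22}+D_{33})(1-|\mathbf v|^2)+\Phi,$$

where

$$\Phi=(D_{22}+D_{33})v_1^2+(D_{00}+D_{22})v_2^2+(D_{00}+D_{33})v_3^2+2D_{03}v_3 .$$

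Both values are at least $\min(D_{00},D_{33})+\max(D_{00},D_{33})\,v_3^2+2D_{03}v_3$, which is positive by (4). ∎

*An interior in closed form.* We cut (1) at $r=r_0>r_E$, and choose the unit of length so that $r_0^2+a^2=1$. Put

$$k=a^2,\qquad\delta=\sqrt{\Delta(r_0)},\qquad s=\sin\theta,\qquad c=\cos\theta,\qquad\psi=\varphi-at .$$

Since $r_0>r_E\ge2a$ and $2Mr_0>q^2$, we have

$$(5)\quad k\le\tfrac15,\qquad a<\delta<1 .$$

On the cut $\rho^2=1-ks^2$, and the induced metric is

$$(6)\quad h=-\delta^2\rho^2\Big(dt-a\frac{s^2}{\rho^2}d\psi\Big)^2+\frac{s^2}{\rho^2}d\psi^2+\rho^2d\theta^2 .$$

The last two terms have the form of a horizon metric, which Smarr [15] embedded in Euclidean space. To write this embedding, define $P>0$ by

$$(7)\quad P^2=1-k(1+\rho^2+\rho^4+\rho^6)\ge\tfrac15,\qquad\text{so that}\quad s^2P^2=\rho^8-c^2 .$$

In cylindrical co-ordinates $(\varpi,\psi,z)$, consider the smooth closed surface

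$$(8)\quad \varpi=\frac s\rho,\qquad\frac{dz}{dc}=\frac P{\rho^3}.$$

We have $\varpi_\theta=c/\rho^3$ and $z_\theta=-sP/\rho^3$, hence $\varpi_\theta^2+z_\theta^2=\rho^2$. The outward unit normal is $(n_\varpi,n_z)=(sP,\,c)/\rho^4$.

By (8), $c$ is a smooth function of $z$, and so is $N(z)\equiv\delta\rho$. Inside the surface we take

$$(9)\quad ds^2=-N(z)^2\,(dt-a\varpi^2d\psi)^2+d\varpi^2+\varpi^2d\psi^2+dz^2 .$$

This metric is smooth, including on the axis, and induces (6). For constant $N$ it would be the metric of Som and Raychaudhuri [16].

The Killing field $\partial_t$ of (1) is now $\partial_t-a\partial_\psi$. It is timelike where $N>a\varpi/(1+a^2\varpi^2)$. This holds on the rim of every disc $z=$ const, since $f>0$ on the cut. It then holds on the whole disc, because $a\varpi\le a/r_0<1$ and the right-hand side increases with $\varpi$ in this range. The slices $t=$ const are spacelike, because $aN\varpi\le a\delta<1$.

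For a metric $-N^2(dt+\mathcal A)^2+d\mathbf x^2$ with $F=d\mathcal A$, the standard formulae for stationary fields [17] give the frame components

$$R_{00}=\frac{\nabla^2N}{N}+\frac{N^2}4F_{ij}F_{ij},\qquad R_{0i}\propto\partial_j(N^3F_{ij}),\qquad R_{ij}=-\frac{\partial_i\partial_jN}{N}+\frac{N^2}2F_{il}F_{jl}.$$

In (9), $F$ is $-2a$ times the area form of the discs, while $N$ depends only on $z$. Therefore $R_{0i}=0$. With $\omega=aN$ and $\nu=N''/N$, we obtain, in the order $(0,\varpi,\psi,z)$,

$$(10)\quad\mathrm{Ric}=\mathrm{diag}(\nu+2\omega^2,\ 2\omega^2,\ 2\omega^2,\ -\nu),\qquad G=\mathrm{diag}(3\omega^2,\ \omega^2+\nu,\ \omega^2+\nu,\ -\omega^2).$$

The weak and strong conditions thus hold if $N''\ge0$. Now

$$(11)\quad N'=\delta k\,c\rho^2/P$$

is odd in $c$. It is non-decreasing for $0\le c\le1$, where $\rho$ is non-decreasing and $P$ is non-increasing. Hence $N''\ge0$.

*The junction.* On the cut we use the coframe $e^0,e^2,e^3$ in which (1) is diagonal. Here $e^2=\rho\,d\theta$, and $e^0,e^3$ are extended to the outside as

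$$e^0=\frac{\sqrt\Delta}\rho(dt-as^2d\varphi),\qquad e^3=\frac s\rho\left[(r^2+a^2)d\varphi-a\,dt\right].$$

The unit normal is $(\delta/\rho)\partial_r$, and

$$\partial_re^0=\Big(\frac{r-M}\Delta-\frac r{\rho^2}\Big)e^0,\qquad\partial_re^2=\frac r{\rho^2}e^2,\qquad\partial_re^3=\frac r{\rho^2}e^3+\frac{2ars}{\rho^2\sqrt\Delta}e^0 .$$

On the inside, $e^0=N(dt-a\varpi^2d\psi)$ and $e^3=\varpi\,d\psi$. Their normal derivatives are $(n_zN'/N)e^0-2aNn_\varpi e^3$ and $(n_\varpi/\varpi)e^3$. The meridian of (8) has curvature $dn_z/dz=(\rho^2-4kc^2)/(P\rho^3)$.

On both sides, the components $02$ and $23$ vanish by the symmetry $(t,\psi)\to(-t,-\psi)$. The others are

$$(12)\quad\begin{aligned}\rho^3D_{00}&=\rho^2\,\frac{r_0-M}\delta-r_0\delta-\frac{kc^2}P, &\qquad\rho^3D_{22}&=\frac{\rho^2-4kc^2}P-r_0\delta,\\ \rho^3D_{33}&=P-r_0\delta, &\rho^3D_{03}&=-as\,(r_0-\delta P).\end{aligned}$$

*Proof of Theorem I.* We show that (4) holds when $r_0$ is close enough to $r_E$. First, $D_{22}\ge D_{33}$. Indeed, $1\geq\rho^8\ge c^2$ by (7), so

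$$\rho^2-4kc^2-P^2=k(\rho^2+\rho^4+\rho^6-3c^2)\ge0 .$$

Next, $\delta^2=(r_0-M)^2-(\mu^2-a^2)$. Replacing $(r_0-M)/\delta$ by 1 therefore does not increase $D_{00}$. After this replacement, the expressions (12) are continuous in $(k,\delta,\theta)$, also at $\delta=0$.

As $r_0\downarrow r_E$, we have $\delta-a\to0$. By compactness it suffices to prove the strict inequalities for $\delta=a$ and $0\le k\le\frac15$. With $w=s^2$ and $\lambda=\sqrt{k(1-k)}$, they read

$$(13)\quad P>\lambda,\qquad\Big(1-kw-\lambda-\frac{k(1-w)}P\Big)(P-\lambda)>w\,(\lambda-kP)^2 .$$

By (7),

$$wP^2\ge\Big(1-\frac w5\Big)^4-1+w\ge\frac w5+\frac{6w^2}{25}-\frac{4w^3}{125}\ge\frac{w(1+w)}5 .$$

Thus $P\ge p\equiv\sqrt{(1+w)/5}$, where $\frac25<p<\frac23$. Since $\lambda\le\frac25$, the first inequality follows.

The two factors on the left of the second inequality are at least

$$\frac15\Big(3-w-\frac{1-w}p\Big)>0,\qquad\frac{5p-2}5>0 .$$

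On the right, $0\le\lambda-kP\le\lambda-kp$. The last quantity increases with $k$, because $d\lambda/dk\ge\frac34>p$. Hence it is at most $(2-p)/5$.

Substituting $w=5p^2-1$ and multiplying by $25p$, we are left to prove the positivity of

$$\begin{aligned}Z(p)&=(-5p^3+5p^2+4p-2)(5p-2)-p\,(5p^2-1)(2-p)^2\\&=-5p^5-5p^4+16p^3+6p^2-14p+4 .\end{aligned}$$

We have $Z(\frac12)=\frac1{32}$ and $Z'(\frac12)=-\frac1{16}$. The function $\frac12Z''=-50p^3-30p^2+48p+6$ is concave on $[0,\frac23]$, with end values $6$ and $\frac{266}{27}$. Therefore, on this interval,

$$Z(p)\ge\tfrac1{32}-\tfrac1{16}\big(p-\tfrac12\big)+6\big(p-\tfrac12\big)^2>0 .$$

This proves (13).

Given $R>r_E$, choose $r_0\in(r_E,R)$ for which (4) holds. Glue (9) to (1) in Gaussian co-ordinates, and apply Lemmas 1 and 2 in a layer contained in $r<R$. For small $\eta$, the Killing field stays timelike and the slices stay spacelike. The result is the required completion. ∎

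*Down to the stationary limit.* Theorem II rests on a general fact, which needs neither field equations nor axial symmetry. Call a leaf of a metric $dx^2+h_x$ *null-concave* if $\partial_xh(l,l)<0$ for every non-zero null vector $l$ tangent to it. Since $\mathrm{Hess}\,x=\frac12\partial_xh$, this says that $\ddot x<0$ on light rays at their points of tangency with the leaf.

***Lemma 3.*** *Let a $t$-independent metric near a null-concave tube $\{x=0\}=\mathbb R\times S^2$ obey the null condition, with $\partial_t$ timelike and $t=$ const spacelike. Then the side $x<0$ can be replaced by $\mathbb R\times$(ball), so that the metric is smooth, $t$-independent, and retains these three properties.*

*Proof.* (i) We first deform the leaves into round ones, narrowing the light cones inwards. Choose $\eta<\frac12$ so that the hypotheses hold on the leaves $-2\eta\le x\le0$, and put $\bar h=h_{-2\eta}$. Let $h_*=-n_*^2dt^2+d\Omega^2$, with $n_*>0$ so small that every non-zero $h_*$-causal vector is $\bar h$-timelike.

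On $[-2,-2\eta]$, interpolate linearly from $h_*$ to $\bar h$. Each interpolant is negative on $\partial_t$ and positive on $t=$ const, hence Lorentzian. If $l\ne0$ is null for an interpolant, then $\bar h(l,l)<h_*(l,l)$. Indeed, either $h_*(l,l)>0\ge\bar h(l,l)$, or $h_*(l,l)=0>\bar h(l,l)$. These leaves are thus null-concave.

For $x\le-2$, take $-n(x)^2dt^2+d\Omega^2$. Here $n>0$ is convex and constant for $x\le-3$, with $n(-2)=n_*$ and $n'(-2)>0$.

Null-concavity is an open condition and is convex in $\partial_xh$, so it survives mollification of the two corners. We obtain a smooth metric $\hat g$, unchanged for $x\ge-\eta$. For some $x_1\in(-3,-2)$, its leaves are null-concave on $[x_1,0]$ and have the above round form for $x\le x_1$.

(ii) We restore the null condition by a conformal factor. For null $l$, normalized by $dt(l)=1$,

$$(14)\quad\mathrm{Ric}[u^{-2}\hat g](l,l)=\mathrm{Ric}[\hat g](l,l)+2u^{-1}\,\mathrm{Hess}\,u\,(l,l).$$

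We use the exponential convexification familiar from Carleman estimates [18]. By null-concavity and compactness there is $\gamma>0$ such that, on $[x_1,0]$ and for all large $\Lambda$,

$$(15)\quad e^{\Lambda x}\,\mathrm{Hess}(e^{-\Lambda x})(l,l)=\Lambda\left[\Lambda\,dx(l)^2-\mathrm{Hess}\,x\,(l,l)\right]\ge\gamma\Lambda .$$

Let $U$ be smooth and convex, with $U(\sigma)=1$ for $\sigma\le1$ and $U(\sigma)=\sigma/2$ for $\sigma\ge3$. Put $u=U(e^{-\Lambda x})$, so that $u=1$ for $x\ge0$.

On $[-\eta,0]$ both terms of (14) are non-negative. On $[x_1,-\eta]$ we have $u=\frac12e^{-\Lambda x}$ for large $\Lambda$, and (15) outweighs the fixed Ricci term.

For $x\le x_1$, with $l_\perp$ the angular part of $l$,

$$\mathrm{Ric}[\hat g](l,l)=(1+n''/n)\,|l_\perp|^2,\qquad\mathrm{Hess}\,u\,(l,l)=u''\,dx(l)^2-u'nn' .$$

Both are non-negative for any convex decreasing $u$. We may therefore alter $u$ for $x<-3$ so that it is eventually linear, with negative slope. Far enough inwards, $u>|u'|>0$.

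(iii) At such a value of $x$, cut and insert a static flat ball of radius $1/u$ and lapse $n/u$. The junction has

$$D_{00}=|u'|,\qquad D_{22}=D_{33}=u-|u'|,\qquad D_{03}=0 .$$

Lemmas 1 and 2 conclude the proof. ∎

*Proof of Theorem II.* By Lemma 3, it suffices to show that the tube $f=\varepsilon$, $r>r_+$, is null-concave for all small $\varepsilon>0$.

Put $y=a\cos\theta$. For a light ray of energy $E$ and angular momentum $J$, let

$$A=E(r^2+a^2)-aJ,\qquad B=aJ-E(a^2-y^2),\qquad\text{so that}\quad A+B=E\rho^2 .$$

Let a dot denote $\rho^2$ times the derivative with respect to the affine parameter. Carter's equations [19], with separation constant $C\ge0$, are

$$\dot r^2=A^2-C\Delta,\qquad\dot y^2=C(a^2-y^2)-B^2,$$

$$\ddot r=2ErA-C(r-M),\qquad\ddot y=-2EyB-Cy .$$

The quantity $A$ is proportional to the $e^0$-component of the tangent vector, so $A\ne0$. On the tube $a^2-y^2<\Delta$, so $B^2\le C\Delta\le A^2$. Thus $\xi\equiv B/A$ lies in $[-1,1]$. From (2),

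$$(16)\quad\tfrac12\ddot f=A^2-B^2-C\varepsilon+2E\left[r(r-M)A-y^2B\right]-C(\mu^2+\varepsilon).$$

At a point of tangency, $(r-M)^2(A^2-C\Delta)=y^2\dot y^2\le y^2C\Delta$. It follows that

$$C(\mu^2+\varepsilon)\ge A^2\,\frac{(r-M)^2}\Delta\ge A^2\,\frac{\mu^2+\varepsilon}{a^2+\varepsilon}.$$

The last step uses $\Delta=(r-M)^2-(\mu^2-a^2)$ and $(r-M)^2\le\mu^2+\varepsilon$. The latter bound also gives $2(r-M)\le r+\sqrt\varepsilon$, whence

$$\frac{2r(r-M)-2\xi y^2}{\rho^2}\le\max(1,-2\xi)+\frac{\sqrt\varepsilon}M .$$

Inserting these estimates and $E=A(1+\xi)/\rho^2$ in (16), we get

$$(17)\quad\frac{\ddot f}{2A^2}\le(1+\xi)\left[1-\xi+\max(1,-2\xi)\right]+\frac{2\sqrt\varepsilon}M-\frac{\mu^2+\varepsilon}{a^2+\varepsilon}.$$

For $\xi\ge-\frac12$ the first term is $(1+\xi)(2-\xi)\le\frac94$. For $\xi\le-\frac12$ it is at most 2. Since $a<\frac23\mu$, the right-hand side is negative for small $\varepsilon$. ∎

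***Conclusion***: The radius $2M$ singled out in [3] has an exact meaning. For every $a\le M$, it is the infimum of the radii of regular Kerr sources which have no horizon and no ergoregion and obey the weak and strong energy conditions. In these space-times every particle has positive Killing energy, so the mechanisms of Penrose and Friedman cannot operate.

The matter is defined here by its Einstein tensor; I claim neither an equation of state nor dynamical stability. I have not determined whether Theorem II holds for $a\ge\frac23\mu$, or with the weak condition in place of the null one.

APPENDIX

The interior (9) also serves when $a^2+q^2>M^2$, for instance with the parameters of an electron. *For any $M>0$, $a$ and $q$, and all sufficiently large $R$, the region $r\ge R$ has a completion obeying all four energy conditions.*

Let $L=\sqrt{r_0^2+a^2}$ be large. After rescaling to $r_0^2+a^2=1$, the parameters $M,a,q$ are fixed multiples of $L^{-1}$. Then (5) holds and $f>0$ for $r\ge r_0$, so (6)–(12) remain valid. Up to terms $O(L^{-2})$, we have $\delta=1-M$ and $r_0=\rho=P=1$. Thus, by (12),

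$$(\mathrm A.1)\quad D_{00},\ D_{22},\ D_{33}=M+O(L^{-2}),\qquad D_{03}=O(L^{-2}).$$

Hence (4) holds. The Einstein tensor of $S$ is $D-(\mathrm{tr}_hD)\,h$. Its $00$-component is $2M+O(L^{-2})$ and the others are $O(L^{-2})$, so it obeys the dominant condition strictly.

Inside, (8) and (11) show that $\omega^2$ and $\nu$ are both $k\,[1+O(L^{-1})]$. Therefore $0\le\nu\le2\omega^2$, and (10) obeys the dominant condition. Lemma 1 gives the completion. ∎

REFERENCES

[1] R. P. Kerr, Phys. Rev. Lett. **11** (1963) 237.

[2] E. T. Newman *et al.*, J. Math. Phys. **6** (1965) 918.

[3] A. Loinger, *On Kerr's corpuscle*, arXiv preprint (November 1999).

[4] J. L. Friedman, Commun. Math. Phys. **63** (1978) 243; G. Moschidis, *ibid.* **358** (2018) 437.

[5] A. Simpson and M. Visser, JCAP 02 (2019) 042; J. Mazza, E. Franzin and S. Liberati, JCAP 04 (2021) 082.

[6] R. Torres and F. Fayos, Gen. Rel. Grav. **49** (2017) 2; A. Simpson and M. Visser, arXiv:2111.12329.

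[7] V. de la Cruz and W. Israel, Phys. Rev. **170** (1968) 1187.

[8] J. Bičák and T. Ledvinka, Phys. Rev. Lett. **71** (1993) 1669.

[9] R. Brustein and A. J. M. Medved, arXiv:2310.16467.

[10] U. Danielsson and S. Giri, arXiv:2612.06195.

[11] J. L. Hernández-Pastora and L. Herrera, Phys. Rev. D **95** (2017) 024003, arXiv:1701.02098.

[12] F. Z. Majidi, arXiv:1705.00584.

[13] W. Israel, Nuovo Cimento B **44** (1966) 1.

[14] G. Perelman, in *Comparison Geometry*, MSRI Publ. **30** (1997) 157; P. Miao, Adv. Theor. Math. Phys. **6** (2002) 1163.

[15] L. Smarr, Phys. Rev. D **7** (1973) 289.

[16] M. M. Som and A. K. Raychaudhuri, Proc. Roy. Soc. A **304** (1968) 81.

[17] L. D. Landau and E. M. Lifshitz, *The Classical Theory of Fields*, 4th ed., §95.

[18] L. Hörmander, *Linear Partial Differential Operators* (Springer, 1963), ch. VIII.

[19] B. Carter, Phys. Rev. **174** (1968) 1559.
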